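# Exact output of neural networks trained on the ground states of Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using convex duality and a correlation inequality, we study analytically a neural network (NN) with one hidden ReLU layer that is trained only on Potts ground states. For the $Q$-state ferromagnet, we prove that at every stationary point of the loss with nonconstant output, a variance ratio of the log-outputs equals the mean square magnetization exactly. This holds for all $Q$, dimensions, sizes and temperatures, so the NN reproduces the finite-size scaling of the magnetization without correction. At the global minima we find the output in closed form. In three or more dimensions its norm tends to a step function at $T_c$. For the 3-state antiferromagnet on the square lattice, three ground states suffice: the same ratio lies between $3/4$ and $1$ times the mean square staggered magnetization. We also solve the training problem for six ground states. Finally, we prove that the spin correlations of this antiferromagnet decay exponentially for all $T\ge0.713$. The best earlier range known to us is $T\ge1.071$.

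## I. Introduction

Supervised NNs are now a common tool for studying phase transitions [1]. The usual training needs simulated configurations and prior knowledge of $T_c$. Li, Tan and Jiang removed both needs by training on ground states and monitoring the norm $R$ of the output vector [2].

Tan, Li, Zhu and Jiang applied this idea to two harder systems [3]. For the three-dimensional (3D) 5-state ferromagnet, they observed a first order signal as strong as the Monte Carlo one. For the two-dimensional (2D) 3-state antiferromagnet, sets of 6, 18 and 36 ground states gave results consistent with $T_c=0$. Those results depended on the seeds and required a tuned batch size. Whether the method gives critical exponents was left open.

Later studies have covered more models with artificial training sets [4], and have estimated an exponent with an autoencoder trained on ground states [5]. Their evidence is numerical. The closest analytical studies treat hand-built networks with one or two parameters [6], or ideal predictors of unlimited capacity [7], trained on thermal data. They do not determine how a network trained on a few ground states responds to configurations it has never seen.

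Here we determine that response, with proofs. There are three main results.

1. For the ferromagnet, every nonconstant stationary network measures $\langle|m|^2\rangle$ exactly, and the optimal networks locate $T_c$ (Theorems 1, 2 and 4).
2. For the antiferromagnet, three ground states give the order parameter up to a fixed factor, whichever nonconstant stationary point the training selects (Theorem 6). A six-element set is also solved (Theorem 3).
3. The absence of staggered order is proved in a wider temperature range (Theorem 5).

Several tools are borrowed. Dual certificates for ReLU networks, and solutions for whitened or orthogonal data, appear in Refs. [8,9]. The rank-deficiency argument for local minima and the symmetric training outputs in Theorem 2 are familiar from Ref. [10]. Theorem 5 adapts the duplicate variables of Ginibre and of Messager, Miracle-Solé and Pfister [11].

Section II defines the models. Section III solves the training problems, Sec. IV derives the physical consequences, and Sec. V concludes.

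## II. The microscopic models and observables

Consider a periodic $d$-dimensional cubic lattice with even side $L\ge4$ and $N=L^d$ sites. The spins take colours $\sigma_u\in\mathbb Z_Q$, and

$$H=-J\sum_{\langle uu'\rangle}\delta_{\sigma_u,\sigma_{u'}},\qquad J=\pm1 .$$

Put $\omega=e^{2\pi i/Q}$. Let $\epsilon_u=1$ for the ferromagnet ($J=1$) and $\epsilon_u=(-1)^{u_1+\dots+u_d}$ for the antiferromagnet. Define

$$m=\frac1N\sum_u\epsilon_u\,\omega^{\sigma_u},\qquad G(u)=\langle\omega^{\sigma_u-\sigma_0}\rangle .$$

In both models $\epsilon_uG(u)\ge0$. For $J=1$ this follows from the random-cluster representation [12], and for $J=-1$ it is proved in Appendix A of Ref. [13]. Therefore

$$\langle|m|^2\rangle=\frac1N\sum_u|G(u)|. \tag{1}$$

For the 3-state antiferromagnet, let $\rho^e_\alpha$ and $\rho^o_\alpha$ be the fractions of even and odd sites with colour $\alpha$. Set

$$M_\alpha=\rho^e_\alpha-\rho^o_\alpha,\qquad U_\alpha=\rho^e_\alpha+\rho^o_\alpha-\tfrac23 .$$

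Then $|m|^2=\frac38\sum_\alpha M_\alpha^2$. So $|m|$ agrees within constant factors with the observable $m_s=\frac13\sum_\alpha|M_\alpha|$ of Ref. [3].

As in Ref. [2], configurations are one-hot encoded: $x_{u\alpha}=\delta_{\sigma_u,\alpha}$, so that $|x|^2=N$. By colour symmetry, the mean $\bar x$ has all entries $1/Q$, and

$$\mathrm{Cov}(x_{u\alpha},x_{u'\alpha'})=\frac1Q\,G(u-u')\Big(\delta_{\alpha\alpha'}-\frac1Q\Big). \tag{2}$$

## III. The supervised neural networks

### A. The multilayer perceptron

Let $x_1,\dots,x_K$ be the training inputs, labelled by the basis vectors $e_k$ of $\mathbb R^K$. The network has at least $K$ hidden neurons (Ref. [3] uses 512) and computes

$$f(x)=c+\sum_j a_j\,(w_j\cdot x+b_j)_+,\qquad p=\mathrm{softmax}(f),\qquad R=|p| .$$

Here $a_j,c\in\mathbb R^K$ and $z_+=\max(z,0)$. The loss is cross entropy with $L_2$ regularization:

$$\mathcal L=E+\frac\kappa2\sum_j\big(|a_j|^2+|w_j|^2\big),\qquad E=-\frac1K\sum_k\ln p_k(x_k).$$

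We penalize weights but not biases, and write $\tau=\kappa/\sqrt N>0$. Repeating the training set does not change $\mathcal L$.

Put $r_k=(e_k-p(x_k))/K=-\partial E/\partial f(x_k)$. The gradients of $\mathcal L$ in $w_j$ and $b_j$ are

$$g_j=\kappa w_j-\sum_k\theta_{jk}(a_j\cdot r_k)\,x_k,\qquad g_j'=-\sum_k\theta_{jk}(a_j\cdot r_k). \tag{3}$$

Here $\theta_{jk}$ is 1 if $w_j\cdot x_k+b_j$ is positive, 0 if it is negative, and any number in $[0,1]$ if it is zero. We call the network *stationary* if all $g_j$ and $g_j'$ vanish for some such $\theta$. By the nonsmooth chain rule [14], every local minimum is stationary. The failure of stationarity is measured by

$$\Delta=\frac1\kappa\sum_j|a_j|\big(2\sqrt N\,|g_j|+N|g_j'|\big).$$

Let $\Pi$ subtract from a vector the mean of its components. The centred log-output $F=\Pi\ln p=\Pi f$ can be read off from $p$. Besides $R$, we use the ratio of its thermal variance to its variance on the training set:

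$$S=\frac{\langle|F-\langle F\rangle|^2\rangle}{D^2},\qquad D^2=\frac1K\sum_k|F(x_k)-\bar F|^2, \tag{4}$$

where $\bar F$ is the average of the $F(x_k)$.

### B. Training sets and an optimality criterion

Let $X$ be the matrix with rows $x_k^T$, and put $q=Xx/N$. The overlap $q_k$ is the fraction of sites at which a configuration agrees with the $k$th training configuration.

A training set is *cyclic* if it consists of the $Q$ configurations $\sigma^{(0)}+k$, $k\in\mathbb Z_Q$. Then $XX^T=NI$, and $q$ is always a probability vector. The ferromagnetic ground states form a cyclic set. So do the three antiferromagnetic checkerboards with (even, odd) colours $(0,1)$, $(1,2)$, $(2,0)$.

Below, $\|B\|_*$ is the sum of the singular values of $B$.

**Lemma 1.** Let $f^*(x)=Bx$ have cross entropy $E^*$ and residuals $r_k^*$. Suppose that

- (i) $\sum_kr_k^*=0$;
- (ii) $\sum_kr_k^*\cdot Bx_k=\kappa\|B\|_*$;
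- (iii) $\big|\sum_kr_k^*(w\cdot x_k+b)_+\big|\le\kappa|w|$ for all $w$ and $b$.

Then $\min\mathcal L=E^*+\kappa\|B\|_*$. Every global minimum has the same output as $f^*$ on the training set. Each of its neurons either has $a_j=w_j=0$, or has $w_j\ne0$ and gives equality in (iii).

*Proof.* Write a singular value decomposition $B=\sum_js_j\xi_j\eta_j^T$. Take $a_j=\sqrt{s_j}\,\xi_j$ and $w_j=\sqrt{s_j}\,\eta_j$, with large biases compensated by $c$. This realizes $f^*$ with the stated loss.

For any network, convexity of the cross entropy gives

$$E\ge E^*-\sum_kr_k^*\cdot\big(f(x_k)-Bx_k\big),$$

with equality only if the training outputs agree. By (i) and (ii),

$$\mathcal L\ge E^*+\kappa\|B\|_*+\sum_j\Big[\frac\kappa2\big(|a_j|^2+|w_j|^2\big)-a_j\cdot\sum_kr_k^*(w_j\cdot x_k+b_j)_+\Big].$$

By (iii), each bracket is at least $\frac\kappa2(|a_j|-|w_j|)^2$. At a global minimum all the brackets vanish. ∎

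### C. The output vectors for cyclic training sets

**Theorem 1.** For a cyclic training set, arbitrary network parameters and every configuration,

$$\Big|f(x)-\sum_kq_k\,f(x_k)\Big|\le2\Delta. \tag{5}$$

In particular, at every stationary point $f$ is exactly linear in the overlaps.

*Proof.* Fix a neuron and drop its index. Put

$$\gamma_k=N\theta_k(a\cdot r_k)/\kappa,\qquad \delta_1=\sqrt N|g|/\kappa,\qquad \delta_2=N|g'|/\kappa .$$

By (3), $w=N^{-1}\sum_k\gamma_kx_k+g/\kappa$ and $\sum_k\gamma_k\le\delta_2$. So on every configuration, $z=w\cdot x+b$ differs by at most $\delta_1$ from

$$\zeta=\sum_kq_k(\gamma_k+b).$$

For each $k$ there are two possibilities. Either $z(x_k)<0$, and then $\gamma_k=0$. Or $z(x_k)\ge0$, and then $\gamma_k+b\ge-\delta_1$.

Suppose first that $b\ge-\delta_1-\delta_2$. Then $\gamma_k+b\ge-\delta_1-\delta_2$ for all $k$. Since $q$ is a probability vector, $\zeta\ge-\delta_1-\delta_2$. Hence $|z_+-\zeta|\le2\delta_1+\delta_2$ on every configuration.

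Suppose instead that $b<-\delta_1-\delta_2$. Then each $\gamma_k$ is either zero or larger than $\delta_2$. Their sum is at most $\delta_2$, so all are zero. Thus $z\le b+\delta_1<0$, and $z_+=0$ on every configuration.

Summing over neurons shows that $f$ is uniformly within $\Delta$ of a linear function of $q$. The constant $c$ is absorbed because $\sum_kq_k=1$. Applying this at $x$ and at each $x_k$ gives (5). ∎

**Theorem 2.** Take a cyclic training set and $\tau<1/Q$. At every global minimum, and for every configuration,

$$p_k=\frac{e^{\lambda q_k}}{\sum_le^{\lambda q_l}},\qquad \lambda=\ln\Big(\frac{\sqrt N}{\kappa}-Q+1\Big). \tag{6}$$

Every local minimum with at least $Q$ nonzero vectors $w_j$ is global.

*Proof.* Take $B=\lambda\Pi X/N$. Its output on $x_k$ gives each wrong label the probability $\tau$, so $r_k^*=\tau\Pi e_k$ and (i) holds. The matrix $B$ has $Q-1$ nonzero singular values, all equal to $\lambda/\sqrt N$. Both sides of (ii) therefore equal $(Q-1)\tau\lambda$.

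For (iii), put $z_k=w\cdot x_k+b$ and $h_k=(z_k)_+$. We have $|\Pi h|^2=\frac1{2Q}\sum_{k,l}(h_k-h_l)^2$ and $|h_k-h_l|\le|z_k-z_l|$. Hence

$$\tau|\Pi h|\le\tau|\Pi z|\le\tau|Xw|\le\kappa|w| .$$

Lemma 1 gives (6) on the training set, and Theorem 1 extends it to all configurations.

Now consider a local minimum as in the statement. A neuron with $w_j=0$ contributes a constant that can be moved into $c$, so minimality forces $a_j=0$. By the proof of Theorem 1, every other neuron has $z\ge0$ on all configurations. Raise their biases slightly and compensate in $c$. The loss is unchanged, so the new point is still a local minimum. Near it, these neurons act linearly on the training set.

Collect their $a_j$ as the columns of $A$ and their $w_j^T$ as the rows of $W$. Treat $c+Ab$ as a free variable, and put $\Gamma=\sum_kr_kx_k^T$. The first order conditions are

$$\sum_kr_k=0,\qquad\kappa A=\Gamma W^T,\qquad\kappa W=A^T\Gamma .$$

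They show that the penalty equals $\mathrm{tr}(\Gamma^TAW)$. The components of each $r_k$ sum to zero, so $A$ has rank at most $Q-1$. There is thus a unit vector $n$ with $An=0$, and then $n^TW=0$.

For unit vectors $\xi,\eta$, replace $(A,W)$ by $(A+s\xi n^T,\,W+sn\eta^T)$. The loss changes by $s^2(\kappa-\xi^T\Gamma\eta)+O(s^4)$. So $\Gamma$ has operator norm at most $\kappa$, and $\mathrm{tr}(\Gamma^TB)\le\kappa\|B\|_*$. Convexity now gives

$$E^*+\kappa\|B\|_*\ge E-\mathrm{tr}\,\Gamma^T(B-AW)+\kappa\|B\|_*\ge\mathcal L .$$

The left side is the global minimum. ∎

### D. The output vectors for six antiferromagnetic ground states

Let $Q=3$, and train on all six checkerboards $(\alpha,\alpha')$ with $\alpha\ne\alpha'$. These inputs are neither orthogonal nor linearly independent. Call a configuration *balanced* if no colour occupies more than half of the sites. Every antiferromagnetic ground state is balanced.

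**Theorem 3.** Let $\tau<1/(2\sqrt6)$. Let $(\lambda_1,\lambda_2)$ be the minimizer on $[0,\infty)^2$ of the strictly convex function

$$\ln\!\Big(1+2e^{-(\lambda_1+\lambda_2)/4}+2e^{-(3\lambda_1+\lambda_2)/4}+e^{-\lambda_1}\Big)+\tau\big(\sqrt6\,\lambda_1+\sqrt2\,\lambda_2\big). \tag{7}$$

Then $\lambda_1>0$. At every global minimum of $\mathcal L$, and for every balanced configuration,

$$F_{\alpha\alpha'}=\frac{\lambda_1}4(M_\alpha-M_{\alpha'})+\frac{\lambda_2}4(U_\alpha+U_{\alpha'}). \tag{8}$$

*Proof.* Arrange the six patterns in the cycle $01,02,12,10,20,21$. Neighbours in the cycle agree on one sublattice, and other pairs agree nowhere. Let $\Pi_n$ project onto the Fourier modes $\pm n$ of this cycle. Then

$$XX^T=N\big(2\Pi_0+\tfrac32\Pi_1+\tfrac12\Pi_2\big),\qquad\Pi_3X=0 .$$

*The candidate.* Take $B=(\lambda_1\Pi_1+\lambda_2\Pi_2)X/N$. On a training input, a label at cyclic distance $0,1,2,3$ receives probability $P_0,P_1,P_2,P_3$. These are proportional to

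$$1,\qquad e^{-(\lambda_1+\lambda_2)/4},\qquad e^{-(3\lambda_1+\lambda_2)/4},\qquad e^{-\lambda_1}.$$

Hence $r_k^*=\Lambda e_k/6$, where $\Lambda=\sum_{n=1}^3\ell_n\Pi_n$ and

$$\ell_1=P_1+3P_2+2P_3,\qquad\ell_2=3P_1+3P_2,\qquad\ell_3=4P_1+2P_3 .$$

This gives (i). Put $\mu=2\sqrt6\,\tau$. The optimality conditions for (7) are $\ell_1\le\mu$ and $\ell_2\le\sqrt3\,\mu$, with equality whenever the corresponding $\lambda_n$ is positive. If $\lambda_1=0$, then $\ell_1=1>\mu$, so $\lambda_1>0$. Both sides of (ii) equal $\tau(\sqrt6\lambda_1+\sqrt2\lambda_2)$. Moreover,

$$\ell_3\le\ell_1+\ell_2\le(1+\sqrt3)\mu<\sqrt8\,\mu. \tag{9}$$

*Condition (iii).* Define

$$\mathcal D(h)=\sum_k(h_k-h_{k+1})^2=|\Pi_1h|^2+3|\Pi_2h|^2+4|\Pi_3h|^2 .$$

Split $z_k=w\cdot x_k+b$ into positive and negative parts, $z=h-h'$. Since $|z_k-z_l|=|h_k-h_l|+|h_k'-h_l'|$, we have $\mathcal D(h)+\mathcal D(h')\le\mathcal D(z)$. Since $\Pi_3z=0$, we have $\Pi_3h=\Pi_3h'$. With (9), this gives

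$$\frac{|\Lambda h|^2}{\mu^2}\le\mathcal D(h)+4|\Pi_3h'|^2\le\mathcal D(h)+\mathcal D(h')\le\mathcal D(z)\le\frac{3N}2|w|^2. \tag{10}$$

The last step holds because $X^T(\Pi_1+3\Pi_2)X$ is $3N/2$ times an orthogonal projector. Thus $|\Lambda h|\le6\kappa|w|$, which is (iii).

*The case of equality.* Suppose that $w\ne0$ gives equality throughout (10). Because (9) is strict, $\Pi_3h'=0$. Then $\mathcal D(h')=0$, so $h'$ is constant. A positive constant would force $h=0$, which is incompatible with equality, so $h'=0$. Equality in the last step puts $w$ in the span of the $x_k$.

By Lemma 1, each contributing neuron of a global minimum therefore has an argument $z$ that is affine in $q$ and nonnegative on the training set.

*Extension to balanced configurations.* Here $\rho^e_\alpha\le1-\rho^o_\alpha$ for every $\alpha$. By Hall's theorem, $\rho^e$ and $\rho^o$ are the marginals of a probability distribution $\pi$ on pairs of unequal colours. Thus $q(x)=\sum_k\pi_kq(x_k)$. It follows that $F(x)=\sum_k\pi_kF(x_k)=Bx$. Finally,

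$$q_{\alpha\alpha'}=\tfrac13+\tfrac14(M_\alpha-M_{\alpha'})+\tfrac14(U_\alpha+U_{\alpha'}),$$

and these three terms lie in modes 0, 1 and 2 respectively. This proves (8). ∎

## IV. Analytical results

### A. Results for the ferromagnetic Potts model

#### 1. The spin model

For the uniform training configurations, $q$ is the vector of colour fractions. Write $q_{(1)}\ge q_{(2)}$ for its two largest entries. The next lemma collects consequences of known theorems.

**Lemma 2.** (a) If $d\ge2$ and $T>T_c$, then $G$ decays exponentially, uniformly in $L$. Hence $\langle|m|^2\rangle=O(1/N)$.

(b) If $d\ge3$ and $0<T<T_c$, there is $\vartheta>0$ such that $q_{(1)}-q_{(2)}>\vartheta/2$ with probability tending to 1 as $L\to\infty$.

*Proof.* (a) $G(u)$ is the random-cluster probability that $0$ and $u$ are connected. For $n<\|u\|_\infty$, this is at most the probability that $0$ reaches the boundary of a wired box of radius $n$. For $T>T_c$ that probability is at most $e^{-cn}$ [15].

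(b) Take any subsequential infinite-volume limit of the joint spin and bond measure. We use standard facts from Ref. [12]. The bond marginal is translation invariant and has finite energy, so it has at most one infinite cluster. It dominates the free measure, which is ergodic and has an infinite cluster of density $\vartheta>0$ for $T<T_c$.

In the limit measure, the infinite cluster thus has density at least $\vartheta$ and a single colour. The finite clusters have independent uniform colours. So the colour fractions $q^{[n]}$ in a box of side $n$ have a gap larger than $3\vartheta/4$, with probability tending to 1 as $n\to\infty$.

It remains to compare $q^{[n]}$ with $q$. The infrared bound [16] states that $\hat G(k)\le C/|k|^2$ for nonzero lattice momenta $k\in(-\pi,\pi]^d$, uniformly in $L$. Let $\chi_n$ be the Fourier transform of the uniform distribution on the box. Then

$$\limsup_{L\to\infty}\big\langle|q^{[n]}-q|^2\big\rangle\le C'\int\frac{|\chi_n(k)|^2}{|k|^2}\,d^dk .$$

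For $d\ge3$ this tends to zero as $n\to\infty$, by dominated convergence. ∎

#### 2. The NN results

**Theorem 4.** Train on the $Q$ ferromagnetic ground states.

(a) For any parameters with $D>0$, and all $Q$, $d$, $L$ and $T$,

$$\big|\sqrt S-\langle|m|^2\rangle^{1/2}\big|\le2\Delta/D .$$

In particular, at every stationary point with nonconstant output,

$$S=\langle|m|^2\rangle. \tag{11}$$

(b) At the minima of Theorem 2, $q_k=1/Q+F_k/\lambda$ for every configuration.

(c) At these minima, with $d\ge3$, $\kappa$ fixed and $L\to\infty$, the norm $R$ tends in probability to $1$ for $0<T<T_c$ and to $1/\sqrt Q$ for $T>T_c$.

*Proof.* (a) By (2), $\mathrm{Cov}(q)=\langle|m|^2\rangle\Pi/Q$. So $\sum_kq_kF(x_k)$ has thermal variance $D^2\langle|m|^2\rangle$. By (5), its standard deviation differs from that of $F$ by at most $2\Delta$. When $\Delta=0$, (5) also shows that nonconstant output implies $D>0$.

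(b) Take logarithms in (6).

(c) The softmax map is $\frac12$-Lipschitz, and $R\ge\max_kp_k$. Hence

$$0\le R-\frac1{\sqrt Q}\le\frac\lambda2|\Pi q|,\qquad 0\le1-R\le(Q-1)\,e^{-\lambda(q_{(1)}-q_{(2)})}. \tag{12}$$

Now use $\lambda=\frac12\ln N+O(1)$, the identity $\langle|\Pi q|^2\rangle=\frac{Q-1}Q\langle|m|^2\rangle$, and Lemma 2. ∎

Part (b) makes the equal efficiency reported in Ref. [3] exact: the output and the colour fractions determine each other, sample by sample.

Equation (12) accounts for the histograms at a first order transition. Configurations with $|\Pi q|\ll1/\ln N$ have $R\approx1/\sqrt Q$. Configurations with a colour gap $\delta$ have $1-R=O(N^{-\delta/2})$. Coexistence of these two kinds of configuration therefore produces two peaks in $R$ with the same weights.

Equation (11) answers the question about exponents. Any scaling form $\langle|m|^2\rangle\simeq L^{-2\beta/\nu}\Phi\big((T-T_c)L^{1/\nu}\big)$ holds for $S$ with the same exponents and the same function $\Phi$.

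The norm $R$ is less suitable for this purpose. For $Q=2$, (6) gives $R^2-\frac12=\frac12\tanh^2(\lambda m/2)$. For small $\lambda m$ this is about $\lambda^2m^2/8$, which carries an extra factor of order $\ln^2L$.

### B. Results for the 2D 3-state antiferromagnetic Potts model

#### 1. The spin model

On a finite graph, let $G_t(u,u')$ be the 3-state correlation when each edge with equal spins has weight $t$ and every other edge has weight 1. The antiferromagnet has $t=v=e^{-1/T}$.

**Theorem 5.** If $0<v\le1\le y$ and $vy(v+y)\ge2$, then on every finite graph

$$|G_v(u,u')|\le G_y(u,u'). \tag{13}$$

Consequently, $G$ for the square-lattice antiferromagnet decays exponentially, uniformly in $L$, whenever

$$e^{-1/T}>v_*=\tfrac12\Big(\sqrt{6\sqrt3}-1-\sqrt3\Big)\approx0.2458 .$$

This is the range $T>T_*\approx0.7127$.

*Proof.* Let $\sigma$ and $\sigma'$ be independent, with edge weights $v$ and $y$ and partition functions $Z_v$ and $Z_y$. Substitute $\sigma=s+s'$ and $\sigma'=s-s'$ at every site. This is a bijection, because 2 is invertible in $\mathbb Z_3$.

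The joint weight of an edge depends on the increments of $s$ and $s'$ along it. With both increments ordered as $0,1,-1$, it is the matrix

$$\begin{pmatrix}vy&1&1\\1&y&v\\1&v&y\end{pmatrix}.$$

The vector $(0,1,-1)$ has eigenvalue $y-v\ge0$. On its orthogonal complement, the matrix has positive trace and determinant $vy(v+y)-2\ge0$. So it is positive semidefinite. By the Schur product theorem, so is the product $\mathcal K(s,s')$ of these weights over all edges.

Put $\phi(s)=2\pi(s_u-s_{u'})/3$. The addition formulas for the cosine give

$$Z_vZ_y\,(G_y+G_v)=2\sum_{s,s'}\cos\phi(s)\,\mathcal K(s,s')\cos\phi(s')\ge0,$$

$$Z_vZ_y\,(G_y-G_v)=2\sum_{s,s'}\sin\phi(s)\,\mathcal K(s,s')\sin\phi(s')\ge0 .$$

This proves (13).

The 3-state square-lattice ferromagnet is critical at $y_c=1+\sqrt3$ [17], and $v_*$ is the positive root of $vy_c(v+y_c)=2$. For $v>v_*$, the hypothesis of (13) therefore holds for some $y<y_c$. Lemma 2(a) completes the proof. ∎

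For comparison, the Ising bound of Ferreira and Sokal [13] gives decay for $v>\sqrt2-1$, or $T>1.135$. Goldberg, Jalsenius, Martin and Paterson [18] reach $v\ge0.393$, or $T\ge1.071$. In that range they prove strong spatial mixing, a stronger property that we do not claim. Couplings of equal strength, as in Ref. [11], correspond to $y=1/v$ and would give only $T>0.995$. The further gain comes from allowing a weaker ferromagnet.

We next check that Theorem 3 applies to typical configurations.

**Lemma 3.** At any $T>0$, a configuration is unbalanced with probability at most $6\exp(-v^4N/900)$.

*Proof.* Given the spins on one sublattice, those on the other are independent. Suppose that a site has $n$ neighbours of colour $\alpha$. For $n=0,1,2,3,4$, its conditional probability of taking colour $\alpha$ is at most

$$\frac1{1+2v^2},\qquad\frac12,\qquad\frac13,\qquad\min\Big(\frac13,\frac{v^2}2\Big),\qquad\frac{v^2}3 .$$

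Each of these is at most $C_0-C_1n/4$, where $C_0=1-2v^2/5$ and $C_1=1-11v^2/15$. The average of $n/4$ over the odd sites is $\rho^e_\alpha$. By Hoeffding's inequality,

$$\rho^o_\alpha\le C_0-C_1\rho^e_\alpha+v^2/30$$

except with probability $\exp(-v^4N/900)$. The same holds with the sublattices exchanged. Adding the two inequalities gives

$$(1+C_1)(\rho^e_\alpha+\rho^o_\alpha)\le2C_0+v^2/15=1+C_1 .$$

A union bound over the three colours finishes the proof. ∎

#### 2. The NN results

**Theorem 6.** The following hold for the antiferromagnet at every $T>0$.

(a) Train on the three checkerboards $(0,1)$, $(1,2)$, $(2,0)$. At every stationary point with nonconstant output,

$$\tfrac34\langle|m|^2\rangle\le S\le\langle|m|^2\rangle. \tag{14}$$

For arbitrary parameters with $D>0$, the corresponding bounds on $\sqrt S$ hold up to an error $2\Delta/D$.

(b) Train on the six checkerboards, with $\tau<1/(2\sqrt6)$. At every global minimum,

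$$M_\alpha-M_{\alpha'}=\frac2{\lambda_1}\ln\frac{p_{\alpha\alpha'}}{p_{\alpha'\alpha}}$$

with probability at least $1-6\exp(-v^4N/900)$.

(c) For any training set and any parameters,

$$\big\langle(R-R(\bar x))^2\big\rangle\le\frac1{12}\Big(\frac{\mathcal L}\tau\Big)^2\langle|m|^2\rangle .$$

For fixed $\kappa$ and a fixed set of distinct periodic patterns, $\min\mathcal L/\tau=O(\ln N)$.

*Proof.* (a) The matrix $\mathrm{Cov}(q)$ is symmetric, circulant and annihilates constants. For $Q=3$ it therefore equals $\langle|\hat q|^2\rangle\Pi/3$, where

$$\hat q=\sum_k\omega^kq_k=\frac1N\sum_u\omega^{\sigma_u-\sigma_u^{(0)}} .$$

As in Theorem 4(a), $\sqrt S$ is within $2\Delta/D$ of $\langle|\hat q|^2\rangle^{1/2}$.

Let $\Sigma_e$ and $\Sigma_o$ be the contributions of even and odd $u$ to (1). Since $\cos(2\pi/3)=-\frac12$ and $G\le0$ on odd sites,

$$\langle|\hat q|^2\rangle=\Sigma_e+\tfrac12\Sigma_o,\qquad\langle|m|^2\rangle=\Sigma_e+\Sigma_o .$$

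The difference $\Sigma_e-\Sigma_o$ is the mean square uniform magnetization, so it is nonnegative. This gives (14).

(b) Combine (8) with Lemma 3.

(c) By (1) and (2), $\langle(w\cdot(x-\bar x))^2\rangle\le N\langle|m|^2\rangle|w|^2/3$. The ReLU is 1-Lipschitz and $\kappa\sum_j|a_j||w_j|\le\mathcal L$. Minkowski's inequality therefore gives

$$\langle|f(x)-f(\bar x)|^2\rangle\le(\mathcal L/\tau)^2\langle|m|^2\rangle/3 .$$

The first claim follows because softmax is $\frac12$-Lipschitz.

For the second, suppose that the patterns differ pairwise on at least $\delta N$ sites. The linear network $f=tq$ has loss at most $Ke^{-t\delta}+K\tau t$. Choose $t=\delta^{-1}\ln(1/\tau)$. ∎

By (14), $S$ tends to zero as $L\to\infty$ if and only if there is no staggered order. Theorem 5 gives $S=O(1/N)$ for all $T>T_*$. Seeds and batch size may decide which stationary point is reached, but (14) holds at all the nonconstant ones.

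Part (c) covers all three training sets of Ref. [3]. For $T>T_*$, an optimal network has $R$ concentrated near $R(\bar x)$. This number depends on the trained parameters and not on the temperature. The relative heights of the high-temperature plateaus for different $L$ are thus a property of the networks, and need not follow the ordering of $m_s$. The ratio $S$ has no such offset.

## V. Discussions and conclusions

We have determined what the perceptron of Ref. [3] computes, for one-hot inputs and an $L_2$ penalty on the weights. With a cyclic training set, stationarity alone makes the centred log-output linear in the overlaps on every configuration. For ferromagnets this gives the order parameter and its scaling exactly. For the 2D 3-state antiferromagnet, three ground states and the ratio $S$ give a guarantee that does not depend on the choice of stationary point.

Three limitations remain. First, we have not proved that a given finite run of an optimizer reaches a stationary point. For cyclic sets the resulting error is bounded by $2\Delta/D$, which can be evaluated from the training data alone. Second, we have shown that the NN preserves a first order signal, but the first order nature of the 3D 5-state transition itself still rests on numerical evidence. Third, Theorem 5 does not establish $T_c=0$ for the antiferromagnet. For $0<T\le T_*$, Eq. (14) shows that the NN measures the right quantity, but exponential decay there remains unproved.
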